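\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title[Koszul summands and nonrealizable chain complexes]{Koszul summands and nonrealizable equivariant chain complexes}
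\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an elementary abelian $p$-group of rank $a$. R\"uping and Stephan decided which two-generator semifree modules over the Koszul algebra of $\FF_pG$ are chain complexes of free $G$-spaces. We extend their classification to any number of generators, at most one of them in degree two, and show that Carlson's complexes with small homology over arbitrary finite groups are not realizable. The same method proves Carlsson's conjecture for all actions whose Fadell--Husseini index is evenly linked to an ideal with at most $a+2$ generators. For odd $p$, we also prove the conjecture in rank three and disprove its analogue for pairs of spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=(\ZZ/p)^a$. According to a conjecture of Carlsson \cite{carlsson1986}, the mod $p$ homology of a nonempty, finite, free $G$-CW complex has total dimension at least $2^a$. For $p=2$ this was recently proved by VandeBogert \cite{vandebogert}, even for finite free chain complexes. For odd $p$ the conjecture is open, and the statement for chain complexes is false. Iyengar and Walker \cite{iyengarwalker} found counterexamples for $a\ge 8$ among the mapping cones $\Cone(w)$, where $w$ is a cycle in the Koszul algebra $K$ of the group ring. R\"uping and Stephan \cite{ruepingstephan} proved that, over $\FF_p$, the complex $\Cone(w)$ comes from a free $G$-space exactly when $w$ is a boundary or has degree at most one.

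These cones are the semifree dg $K$-modules with two generators, and the realization problem for general semifree modules is posed at the end of \cite{ruepingstephan}. Our first result allows any number of generators and any field $\FF$ of characteristic $p$. We call a complex of $\FF G$-modules \emph{realizable} if it is quasi-isomorphic to the singular chain complex of a free $G$-space, and $\dim$ always means total dimension.

\begin{thmx}[Theorems~\ref{thm:classification} and \ref{thm:threegenerators}, Proposition~\ref{prop:realizesums}]\label{thmA}
Let $M$ be a semifree dg $K$-module with finitely many generators, all of nonnegative degree, such that $H_0(M)\cong\FF$.
\begin{enumerate}
\item Suppose that at most one generator has degree two. Then $M$ is realizable if and only if, for some basis of $G$, it is quasi-isomorphic as an $\FF G$-complex to
\begin{equation}\label{eq:normalform}
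\bigoplus_{j=0}^m\Sigma^{d_j}C_*(S^{2n_j-1}\times T^{a-1}),
\end{equation}
where $d_0=0$, $d_j>0$ for $j>0$, and $1\le n_j\le n_0$ for all $j$.
\item Suppose that at most three generators have degree two. If $M$ is realizable, then $\dim H_*(M)\ge 2^a$.
\end{enumerate}
\end{thmx}

Here the first basis element of $G$ acts on the sphere by scalar multiplication, and the others rotate the circles of the torus $T^{a-1}$. If no generator has degree two, then $n_0=1$, so only direct sums of shifts of $K$ are realizable. For two generators this is the nonrealizability theorem of \cite{ruepingstephan}.

Carlson \cite{carlson} generalized the examples of Iyengar and Walker to all finite groups of $p$-rank at least $8$. He replaced $K$ by the complex that Benson and Carlson \cite{bensoncarlson} associate to a system of parameters in group cohomology. The next theorem shows that none of these examples is realizable. It imposes no linearity condition on the attaching maps, so it extends \cite{ruepingstephan} even when the complex is $K$.

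\begin{thmx}[Theorem~\ref{thm:splitting}, Corollary~\ref{cor:cones}]\label{thmB}
Let $\Gamma$ be a finite group of order divisible by $p$, and let $P_*$ be the Benson--Carlson complex of a system of parameters of $H^*(\Gamma;\FF)$ with degrees between $2$ and $n$. Let $X$ be a $\Gamma$-space. Every morphism $P_*\to C_*(X)$ in the derived category whose cone has homology only in degrees greater than $n$ is a split monomorphism. In particular, the cone of a nonzero morphism $\Sigma^rP_*\to P_*$ with $r\ge n$ is not realizable.
\end{thmx}

The obstruction in \cite{ruepingstephan} is the Leibniz rule in a spectral sequence. Ours is that a class of $H^*(G)$ which annihilates the unit of $C^*(X)$ annihilates the whole complex in the derived category. This also gives a numerical inequality. Write $\Ind(X)$ for the kernel of $H^*(G)\to H^*_G(X)$, the index of Fadell and Husseini \cite{fadellhusseini}, and $\Kos(\zeta)$ for the Koszul complex of a family $\zeta$ in $H^*(G)$.

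\begin{thmx}[Theorems~\ref{thm:inequality} and \ref{thm:index}]\label{thmC}
Let $X$ be a nonempty, finite, free $G$-CW complex.
\begin{enumerate}
\item If $\zeta_1,\ldots,\zeta_\mu\in\Ind(X)$ are homogeneous and generate an ideal of finite codimension, then
\[\dim H^*(X)\cdot\dim H(\Kos(\zeta))\ge 2^\mu\dim H^*(X/G).\]
\item If $\Ind(X)$ is generated by at most $a+2$ homogeneous elements, or is evenly linked to such an ideal, then $\dim H^*(X)\ge 2^a$.
\end{enumerate}
\end{thmx}

Part (2) applies, for instance, to every ideal in the linkage class of a parameter ideal. The second part of Theorem~\ref{thmA} combines part (1) with the following result, which needs no product structure.

\begin{thmx}[Theorem~\ref{thm:smallrank}]\label{thmD}
Let $p$ be odd and let $C$ be a bounded complex of finitely generated free $\FF G$-modules with nonzero homology. Then $\dim H_*(C)\ge\min(2a,2p)$. Moreover, $\dim H_*(C)\ge 8$ if $a\ge3$, and $\dim H_*(C)\ge10$ if $a\ge4$ and $p\ge5$.
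\end{thmx}

Thus Carlsson's conjecture holds in rank three for every prime. Furthermore, for $p\ge5$ the group $(\ZZ/p)^4$ acts freely and cellularly on no finite complex with the homology of a product of three spheres.

Finally, the obstruction for $\Cone(w)$ disappears after one suspension.

\begin{thmx}[Theorem~\ref{thm:suspension}, Corollary~\ref{cor:pairs}]\label{thmE}
Let $\FF=\FF_p$. For every cycle $w$ of $K$, the complex $\Sigma\Cone(w)$ is homotopy equivalent to the reduced chain complex of a finite based $G$-CW complex which is free away from the base point. If $p$ is odd, there is a pair $X_0\subset X$ of finite, free $G$-CW complexes with
\[\dim H_*(X,X_0)=2^a\,(63/64)^{\lfloor a/8\rfloor}.\]
\end{thmx}

So the relative form of Carlsson's conjecture fails for odd $p$ and $a\ge8$, whereas it holds for $p=2$ by \cite{vandebogert}. We do not settle the absolute form for odd $p$ and $a\ge4$, and we do not solve the realization problem for all semifree modules. Remark~\ref{rem:limit} shows where our count of Koszul homology stops.

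We turn to earlier work. For odd $p$, the classical results are the conjecture for $a\le2$ and the general bound $a+1$; see \cite[Theorem~1.1]{puppe}. Heller and Stephan \cite{hellerstephan} asked whether this bound can be improved, and singled out $a=3$ as the first open case. Like them, we study all shifted cyclic subgroups at once. The rank three case for $p=2$ is due to Carlsson \cite{carlsson1987}, and its analogue for differential modules to Avramov, Buchweitz and Iyengar \cite{abi}. Lemma~\ref{lem:flags} is a variant of their rank inequalities.

In \cite{vandebogert}, joint work with Walker is announced which gives the bound $p^{a/(p-1)}$ for spaces. For $a=3$ and odd $p$ this is less than $6$. For large $a$ it is much stronger than Theorem~\ref{thmD}, and for $p=3$ it supplies the above statement on three spheres.

Estimating the homology of a tensor product in two ways, as we do for Theorem~\ref{thmC}, is the strategy of Walker \cite{walker} and of \cite{vandebogert}. They use tensor squares, while our second factor is a Koszul object. Puppe \cite{puppe} had already applied multiplicative properties of Koszul complexes to the conjecture, and Amann and Zoller \cite{amannzoller} proved its rational analogue for tori under formality hypotheses. The idea that Koszul homology behaves well under even linkage goes back to Huneke \cite{huneke}. Stable realizations of equivariant chain complexes were studied by Smith \cite{smith}.

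Section~\ref{sec:conventions} fixes notation. We prove the inequality of Theorem~\ref{thmC} in Section~\ref{sec:unit} and evaluate it in Section~\ref{sec:linkage}. Section~\ref{sec:smallrank} contains the proof of Theorem~\ref{thmD}. The obstructions to realizability are derived in Section~\ref{sec:nonrealizable}, and the spaces for Theorems~\ref{thmA} and \ref{thmE} are constructed in Section~\ref{sec:realizable}.

\section{Conventions and Koszul objects}\label{sec:conventions}

Throughout, $\FF$ is a field of characteristic $p$, and all (co)homology has coefficients in $\FF$. The group $G=(\ZZ/p)^a$ has basis $g_1,\ldots,g_a$, and $\lambda_i=g_i-1$. The letter $\Gamma$ denotes an arbitrary finite group. Unadorned tensor products are taken over $\FF$, with the diagonal action.

Put $R=H^*(G)$. Let $\xi_1,\ldots,\xi_a\in R^1$ be the dual basis, let $t_i\in R^2$ be the Bockstein of $\xi_i$, and let $S=\FF[t_1,\ldots,t_a]$. The ring $R$ is free over $S$ on the squarefree monomials in the $\xi_i$. Its Hilbert series is $(1-s)^{-a}$, and $\Hom_S(R,S)$ is isomorphic to a shift of $R$. Ideals of $R$ are always homogeneous. A finite family of homogeneous elements of positive degree is \emph{cofinite} if it generates an ideal of finite codimension. A \emph{system of parameters} of $R$ is a cofinite family of $a$ elements. Its members are central and form a regular sequence in any order.

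Complexes of $\FF\Gamma$-modules are regarded as objects of the derived category, so that $H^n(\Gamma;A)=\Hom(\FF,A[n])$. Since $G$ is a $p$-group, we have two standard facts.
\begin{enumerate}
\item[(F1)] An $\FF G$-complex with cohomology of dimension $\beta<\infty$ is an iterated extension of $\beta$ shifts of $\FF$, one for each composition factor of its cohomology.
\item[(F2)] A morphism of $\FF G$-complexes with bounded below cohomology is an isomorphism if it induces one on $H^*(G;-)$.
\end{enumerate}
For (F2), note that the lowest nonzero cohomology module of the cone would have nonzero invariants.

For $\zeta\in H^n(\Gamma)$ define $P(\zeta)$ by the triangle
\[\FF[-n]\xrightarrow{\ \zeta\ }\FF\longrightarrow P(\zeta)\longrightarrow\FF[1-n].\]
For a family $\zeta=(\zeta_1,\ldots,\zeta_\mu)$ put $P(\zeta)=P(\zeta_1)\otimes\cdots\otimes P(\zeta_\mu)$. The maps from $\FF$ give a class $1\in H^0(\Gamma;P(\zeta))$ which is annihilated by every $\zeta_j$. If $\zeta$ is a system of parameters, the dual of $P(\zeta)$ is the Benson--Carlson complex $P_*$. The cochain complex of the unit sphere in a complex representation is $P(\zeta)$ for the Euler class $\zeta$. Hence
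\begin{equation}\label{eq:spheres}
C^*(S^{2n-1}\times T^{a-1})\cong P(t_1^n,t_2,\ldots,t_a).
\end{equation}

The Koszul algebra $K$ is the exterior algebra over $\FF G$ on generators $z_i$ of degree one, with $dz_i=\lambda_i$. Up to isomorphism of dg $\FF G$-algebras it does not depend on the basis of $G$. The cycles $w_i=\lambda_i^{p-1}z_i$ generate an exterior algebra $\Lambda$ over $\FF$, and the inclusion $\Lambda\subset K$ is a quasi-isomorphism. Divide each circle of the torus $T=T^a\supset G$ into $p$ arcs. Then the multiplication of $T$ is cellular, and $K$ is the cellular chain algebra of $T$. For a cycle $w\in K_r$, we write $\Cone(w)$ for the cone of the multiplication map $w\colon\Sigma^rK\to K$.

\section{The unit and the index}\label{sec:unit}

Let $X$ be a $\Gamma$-space and $A=C^*(X)$. The unit $\eta\colon\FF\to A$ and the cup product $m\colon A\otimes A\to A$ are equivariant. We have $H^*(\Gamma;A)=H^*_\Gamma(X)$, which is $H^*(X/\Gamma)$ for a free $\Gamma$-CW complex. A class $\zeta$ lies in $\Ind(X)$ if and only if $\eta\circ\zeta=0$.

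\begin{lemma}\label{lem:unit}
\begin{enumerate}
\item If $\zeta\in\Ind(X)$ has degree $n$, then $A\otimes P(\zeta)\cong A\oplus A[1-n]$.
\item Let $y\in H^d_\Gamma(X)$. If $\zeta_1y=0$ and $\zeta_2,\ldots,\zeta_\mu\in\Ind(X)$, there is a morphism $P(\zeta_1,\ldots,\zeta_\mu)[-d]\to A$ which takes $1$ to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\id_A\otimes\zeta=m\circ(\id_A\otimes\eta\zeta)=0$, so the defining triangle of $P(\zeta)$ splits after tensoring with $A$. In (2), the morphism $y\colon\FF[-d]\to A$ extends over $P(\zeta_1)[-d]$, and $\eta$ extends over $P(\zeta_j)$ for $j\ge2$. Tensor these extensions and compose with the iterated product.
\end{proof}

Now let $\Gamma=G$. For a family $\zeta=(\zeta_1,\ldots,\zeta_\mu)$ in $R$, let $\Kos(\zeta)$ be the tensor product over $R$ of the dg modules $R\oplus R\varepsilon_j$ with $d\varepsilon_j=\zeta_j$. Thus each $\varepsilon_j$ occurs at most once in a basis element, also when $\zeta_j$ has odd degree. Grading by the number of factors $\varepsilon_j$ gives homology modules $H_i(\zeta)$, and $H_0(\zeta)=R/(\zeta)$. The central members of $\zeta$ annihilate the homology, and the others are nilpotent. So the homology is finite dimensional if $\zeta$ is cofinite.

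\begin{definition}
For a cofinite family $\zeta$ with $\mu$ members, put
\[\kappa(\zeta)=2^{a-\mu}\sum_i\dim H_i(\zeta).\]
\end{definition}

Adjoining one element to $\zeta$ replaces $\Kos(\zeta)$ by a mapping cone. This at most doubles the homology, so it does not increase $\kappa$.

\begin{lemma}\label{lem:koszulss}
We have $\dim H^*(G;P(\zeta))\le\dim H(\Kos(\zeta))$. If $\zeta$ is a system of parameters, then $H^*(G;P(\zeta))$ is isomorphic to $R/(\zeta)$ and is generated by $1$.
\end{lemma}
\begin{proof}
The defining triangle gives $P(\zeta_j)$ a filtration with two steps. Give $P(\zeta)$ the tensor product filtration. The spectral sequence converging to $H^*(G;P(\zeta))$ has finitely many columns, and its first page is $\Kos(\zeta)$. For a regular sequence the second page is concentrated in the column of $1$.
\end{proof}

\begin{theorem}\label{thm:inequality}
Let $X$ be a $G$-space and $\zeta$ a cofinite family in $\Ind(X)$. Then
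\[\kappa(\zeta)\cdot\dim H^*(X)\ge 2^a\dim H^*_G(X).\]
\end{theorem}
\begin{proof}
We may assume that $\beta=\dim H^*(X)$ is finite. By Lemma~\ref{lem:unit}(1), the complex $A\otimes P(\zeta)$ is a direct sum of $2^\mu$ shifts of $A$. By (F1), it is also an iterated extension of $\beta$ shifts of $P(\zeta)$. With Lemma~\ref{lem:koszulss} we obtain
\[2^\mu\dim H^*_G(X)=\dim H^*(G;A\otimes P(\zeta))\le\beta\dim H(\Kos(\zeta)).\qedhere\]
\end{proof}

\section{Koszul homology and linkage}\label{sec:linkage}

Call a proper ideal $I\subset R$ \emph{Koszul small} if it contains a cofinite family $\zeta$ with $\kappa(\zeta)\le\dim R/I$. Since $R/\Ind(X)$ embeds in $H^*_G(X)$, Theorem~\ref{thm:inequality} gives $\dim H^*(X)\ge2^a$ whenever $\Ind(X)$ is Koszul small. We now produce such ideals.

\begin{lemma}\label{lem:fewgenerators}
If $\zeta$ is cofinite and has $\mu\le a+2$ members, then $\kappa(\zeta)=\dim R/(\zeta)$. For $\mu=a$ this number is the product of the degrees $|\zeta_j|$.
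\end{lemma}
\begin{proof}
Put $h_i=\dim H_i(\zeta)$. The complex $\Kos(\zeta)$ is finite and free over $S$. Each of its tensor factors is self-dual over $R$, and $\Hom_S(R,S)$ is a shift of $R$. Hence $\Hom_S(\Kos(\zeta),S)$ is isomorphic to $\Kos(\zeta)$, with the terms in positions $i$ and $\mu-i$ interchanged. For a finite dimensional graded $S$-module $H$, the module $\Ext^j_S(H,S)$ vanishes for $j\ne a$ and has the dimension of $H$ for $j=a$. The universal coefficient spectral sequence therefore gives
\[h_i=h_{\mu-a-i}.\]
In particular, $h_i=0$ for $i>\mu-a$. Comparing Hilbert series shows that $\sum_i(-1)^ih_i$ is the value at $s=1$ of $(1-s)^{-a}\prod_j(1-s^{|\zeta_j|})$. This value is $\prod_j|\zeta_j|$ for $\mu=a$ and zero for $\mu>a$. So for $\mu-a=0,1,2$ the sequence $(h_i)$ is $(h_0)$, $(h_0,h_0)$ and $(h_0,2h_0,h_0)$, respectively.
\end{proof}

Two proper ideals $I,J\subset R$ are \emph{linked} if there is a system of parameters $f$ in $I\cap J$ with $I=(f):J$ and $J=(f):I$. They are \emph{evenly linked} if an even number of links connects them. A parameter ideal $(f_1,\ldots,f_a)$ is linked to itself by $(f_1^2,f_2,\ldots,f_a)$. Hence every ideal in its linkage class is evenly linked to it.

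\begin{proposition}\label{prop:linkage}
Let $I$ and $I'$ be evenly linked. If $I$ is Koszul small, then so is $I'$.
\end{proposition}
\begin{proof}
We may assume that $I=(f):J$ and $I'=(f'):J$ for two systems of parameters in an ideal $J$. By graded prime avoidance \cite[Lemma~1.5.10]{brunsherzog}, we can successively choose $f''_1,\ldots,f''_a\in R^{>0}J$ such that
\[(f''_1,\ldots,f''_i,f_{i+1},\ldots,f_a)\quad\text{and}\quad(f''_1,\ldots,f''_i,f'_{i+1},\ldots,f'_a)\]
are systems of parameters for all $i$. For $i\ge1$ these do not generate $J$, by Nakayama's lemma, so the corresponding colon ideals are proper. It thus suffices to treat $f=(h,x)$ and $f'=(h,y)$, where $h$ is a common sequence of length $a-1$.

Put $\bar R=R/(h)$ and $\Delta=|y|-|x|$. The elements $x$ and $y$ are central nonzerodivisors of $\bar R$. For a finitely generated graded $\bar R$-module $N$, let $\mult N$ be the value at $s=1$ of $(1-s)$ times its Hilbert series. If $x$ is a nonzerodivisor on $N$, then $\dim N/xN=|x|\mult N$, and likewise for $y$.

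Suppose that $B$ and $B'$ are graded submodules of a submodule $Z$ of a finitely generated free $\bar R$-module, that $yB=xB'$, and that $Z/B$ is finite dimensional. Computing $\dim Z/yB$ in two ways gives
\begin{equation}\label{eq:shift}
\dim Z/B'-\dim Z/B=\Delta\mult Z.
\end{equation}
We apply this formula twice.

First, the images of $I$ and $I'$ in $\bar R$ satisfy $y\bar I=x\bar I'$. Indeed, let $q\in\bar I$ be homogeneous. Since $y\in J$, we have $yq=xq'$ for a unique $q'$. Then $xq'J=yqJ\subset xy\bar R$, so $q'\in\bar I'$. The other inclusion follows by symmetry. By \eqref{eq:shift},
\begin{equation}\label{eq:colength}
\dim R/I'-\dim R/I=\Delta\mult\bar R.
\end{equation}

Second, choose a cofinite family in $I$ with $\kappa\le\dim R/I$. After adjoining $h$, it has the form $(h,\zeta)$, and its Koszul homology is that of the image of $\zeta$ in $\bar R$. A member of $\zeta$ which vanishes in $\bar R$ only doubles this homology, so we can omit it without changing $\kappa$. Let $n$ be the number of remaining members. Choose homogeneous $\zeta'_j\in I'$ with $x\zeta'_j=y\zeta_j$ in $\bar R$.

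The Koszul complexes of $\zeta$ and $\zeta'$ over $\bar R$ have the same terms, up to a shift of the internal degree, and their differentials satisfy $xd'=yd$. So they have the same module $Z$ of cycles, and their modules of boundaries satisfy $xB'=yB$. Since $Z/B$ is finite dimensional and $\mult Z+\mult B=2^n\mult\bar R$, we have $\mult Z=2^{n-1}\mult\bar R$. Now \eqref{eq:shift}, applied in each homological degree, shows that $(h,\zeta')$ is cofinite and that
\[\kappa(h,\zeta')-\kappa(h,\zeta)=2^{1-n}\Delta\mult Z=\Delta\mult\bar R.\]
Together with \eqref{eq:colength}, this gives $\kappa(h,\zeta')\le\dim R/I'$.
\end{proof}

\begin{theorem}\label{thm:index}
Let $X$ be a nonempty, finite, free $G$-CW complex. If $\Ind(X)$ is evenly linked to an ideal with at most $a+2$ generators, or is such an ideal, then $\dim H^*(X)\ge2^a$.
\end{theorem}
\begin{proof}
The index is proper and has finite codimension. It is Koszul small by Lemma~\ref{lem:fewgenerators} and Proposition~\ref{prop:linkage}. Apply Theorem~\ref{thm:inequality}.
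\end{proof}

\begin{remark}\label{rem:limit}
Lemma~\ref{lem:fewgenerators} fails for $\mu=a+3$. Let $a=3$ and let $\zeta$ consist of the six monomials $t_it_j$. As a module over a polynomial ring on these six elements, $S$ is the sum of the coordinate ring of the Veronese surface and its canonical module. Their Betti numbers are $1,6,8,3$ and $3,8,6,1$. Hence $\kappa(\zeta)=36$, while $\dim R/(\zeta)=32$.
\end{remark}

\section{Groups of small rank}\label{sec:smallrank}

In this section $p$ is odd and, without loss of generality, $\FF$ is algebraically closed. Put $Q=\FF[c_1,\ldots,c_a]$. For a $Q$-module $N$ and a point $c\in\FF^a$, we write $N(c)$ for the fibre at $c$. The goal is to replace an $\FF G$-complex by a $Q$-module whose rank equals the dimension of the homology. We use a variant of the matrix factorizations of \cite{eisenbud}.

\begin{definition}
A \emph{curved module} is a $\ZZ/2$-graded $Q[\theta]$-module $N$, free over $Q$, with an odd $Q[\theta]$-linear endomorphism $\delta$ such that $\delta^2=-\theta^p$. Here $\theta$ is even. Let $\Tate(N)$ be the $\ZZ/2$-graded complex $N\oplus N$, with the parity of the second summand reversed, and with differential
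\[\partial(u,v)=(\delta u+\theta^{p-1}v,\ \theta u-\delta v).\]
\end{definition}

A bounded $\FF G$-complex $C$ yields the curved module $C\otimes Q$, where $\delta$ is the differential of $C$ and $\theta=\sum_ic_i\lambda_i$. In particular, $\FF$ yields $Q$ with $\delta=\theta=0$.

\begin{proposition}\label{prop:model}
Let $C$ be a bounded $\FF G$-complex with finite dimensional homology. There is a curved module $N$ with the following properties.
\begin{enumerate}
\item It has an ordered homogeneous $Q$-basis, with $\dim H_{\mathrm{even}}(C)$ even and $\dim H_{\mathrm{odd}}(C)$ odd members, in which $\delta$ and $\theta$ are strictly upper triangular.
\item For every $c$, the complexes $\Tate(N)(c)$ and $\Tate(C\otimes Q)(c)$ have isomorphic homology.
\end{enumerate}
\end{proposition}
\begin{proof}
Curved modules have shifts and cones, and their homotopy category is triangulated. Let $\mathcal C$ be its Verdier quotient by the objects $N$ with $\Tate(N)$ acyclic. Since $\Tate$ is exact, short exact sequences of curved modules give triangles in $\mathcal C$. A bounded acyclic complex is an iterated extension of contractible ones. So $C\mapsto C\otimes Q$ defines an exact functor from the bounded derived category of $\FF G$ to $\mathcal C$.

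As $Q$ has finite global dimension, every acyclic $\ZZ/2$-graded complex of free $Q$-modules is contractible. Hence the homology of $\Tate(N)(c)$ depends only on the isomorphism class of $N$ in $\mathcal C$. It suffices to find $N$ as in (1) which is isomorphic to $C\otimes Q$ in $\mathcal C$.

Let $\Phi$ be the free $Q[\theta]$-module on an even element $\phi_0$ and an odd element $\phi_1$, with $\delta\phi_1=\theta\phi_0$ and $\delta\phi_0=-\theta^{p-1}\phi_1$. Evaluation on $\phi_0$ and $\phi_1$ identifies the complex $\Hom_{Q[\theta]}(\Phi,N)$ with $\Tate(N)$, up to signs. In particular, $\Phi$ is left orthogonal to the objects that we have killed. The map $\Phi\to Q$ given by $\phi_0\mapsto1$ has a contractible kernel, with basis $\phi_1,\delta\phi_1$. Therefore
\[\Hom_{\mathcal C}(Q,\Sigma N)\cong H_{\mathrm{odd}}(\Tate(N)).\]

Given an odd cycle $(u,v)$ of $\Tate(N)$, extend $N$ to $N'=N\oplus Qy$, where $y$ is even, $\delta y=u$ and $\theta y=v$. The two components of $\partial(u,v)=0$ say that $\delta^2y=-\theta^py$ and $\delta\theta y=\theta\delta y$, so $N'$ is a curved module. Since $\partial(y,0)=(u,v)$, the connecting morphism of $0\to N\to N'\to Q\to0$ is the class of $(u,v)$, up to sign. Thus every extension of $Q$ by $N$ in $\mathcal C$ is isomorphic to such an $N'$. By shifting, the same holds for extensions of $\Sigma Q$, with $y$ odd. Induction along the triangles of (F1) now produces $N$.
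\end{proof}

We will use Krull's height theorem and the following bound \cite{eagonnorthcott}. If $r\le s$, then every component of the locus where an $r\times s$ matrix of polynomials has rank less than $r$ has codimension at most $s-r+1$.

\begin{lemma}\label{lem:flags}
Let $N=N_0\oplus N_1$ be a free $Q$-module with $b\ge1$ even and $b$ odd basis vectors. Let $\delta$ be an odd, strictly upper triangular endomorphism with $\delta^2=0$. Suppose that $\delta(0)=0$ and that $\delta(c)$ is exact for all $c\ne0$. Then $b\ge a$, and $b\ge a+1$ if $a\in\{3,4\}$.
\end{lemma}
\begin{proof}
The first basis vector $y$ is a cycle, hence a boundary at every $c\ne0$. So the $b$ entries in its row have the origin as their only common zero, and $b\ge a$.

Suppose that $b=a\in\{3,4\}$. Away from the origin, the ranks of the two components $\delta_i\colon N_i\to N_{1-i}$ add up to $a$, so they are constant by semicontinuity. Neither rank is zero, since otherwise the determinant of the other component would vanish only at the origin.

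Assume that $\delta_i$ has rank one. By unique factorization, $\delta_i=uv^{\top}$ for polynomial vectors $u$ and $v$. They have no zeros outside the origin, and one of them vanishes at the origin. By the height theorem, all $a$ entries of that vector are nonzero. If it is $v$, then some basis vector of $N_{1-i}$ precedes all basis vectors of $N_i$, and $\delta_{1-i}$ has a zero column. If it is $u$, then some basis vector of $N_i$ follows all basis vectors of $N_{1-i}$, and $\delta_{1-i}$ has a zero row. In both cases we obtain a matrix of size $(a-1)\times a$, or its transpose, whose rank drops only at the origin. This contradicts the bound $2$ for the codimension.

There remains the case that $a=4$ and both ranks are two. Delete the row of $y$ from the component whose target contains $y$. As $y$ lies in the image, this leaves a $3\times4$ matrix $uv^{\top}$ of rank one at every $c\ne0$. The vector $u$ has three entries and no zeros outside the origin, so some entry $u_j$ is nonzero at the origin. Near the origin, all three rows are multiples of the $j$th. The $j$th row and the row of $y$ then form a $2\times4$ matrix whose rank drops at the origin and nowhere nearby. This contradicts the bound $3$ for the codimension.
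\end{proof}

\begin{theorem}\label{thm:smallrank}
Let $C$ be a bounded complex of finitely generated free $\FF G$-modules with $\beta=\dim H_*(C)>0$. Then $\beta\ge\min(2a,2p)$. If $a\ge3$, then $\beta\ge8$. If $a\ge4$ and $p\ge5$, then $\beta\ge10$.
\end{theorem}
\begin{proof}
For the last two claims we restrict to a subgroup and assume that $a=3$ and $a=4$, respectively. Suppose that one of the claims fails. Then $\beta<p^a$. The Euler characteristic of $C$ is divisible by $p^a$, so it vanishes. Hence the module $N$ of Proposition~\ref{prop:model} has $b=\beta/2$ basis vectors of each parity. Moreover, either $b\le p-1$ or $a=b=p=3$. Since $\theta$ is strictly triangular and preserves parity, we have $\theta^p=0$ and thus $\delta^2=0$.

The homology of $\Tate(C\otimes Q)(0)$ has dimension $2\beta$, which is the dimension of $\Tate(N)(0)$. So $\delta$ and $\theta$ vanish on $N(0)$. For $c\ne0$, the terms of $C$ are free over the truncated polynomial algebra generated by $\sum_i c_i\lambda_i$. Filtering $C$ by its terms shows that $\Tate(C\otimes Q)(c)$ is acyclic, and therefore so is $\Tate(N)(c)$.

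We claim that $\delta(c)$ is exact if $c\ne0$ and $\theta(c)^{p-1}$ has rank at most one on $N(c)$. In that case $\partial(c)$ differs by a map of rank at most one from the differential of the cone of $\theta(c)$ on the complex $(N(c),\delta(c))$. So the homology of this cone has dimension at most two. If $\delta(c)$ were not exact, its homology would be nonzero in both parities. The nilpotent map $\theta(c)$ would have a kernel and a cokernel in each parity, and the homology of the cone would have dimension at least four. This proves the claim.

If $b\le p-1$, then $\theta^{p-1}=0$. So Lemma~\ref{lem:flags} applies and gives a contradiction.

Now let $a=b=p=3$. Let $g\in Q$ be the product of the four superdiagonal entries of the two $3\times3$ blocks of $\theta$. By the claim, $\delta(c)$ is exact whenever $c\ne0$ and $g(c)=0$. If $g=0$, Lemma~\ref{lem:flags} applies again, so assume that $g\ne0$. Any polynomial $\gamma$ with $\gamma(0)=0$ has a common zero $c\ne0$ with $g$. Thus the zero set of $\gamma$ contains a point where $\delta$ is exact.

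In particular, the generic ranks of the two components of $\delta$ add up to three. If one component is zero, we get a contradiction by taking for $\gamma$ the determinant of the other. So one component has generic rank one and the other has generic rank two. Over the fraction field of $Q$, each block of $\theta$ is a single Jordan block. Its kernel is spanned by the first basis vector of that parity and its image by the first two. A $\theta$-linear map of rank one between the two blocks kills the image of $\theta$ and takes values in its kernel. Hence the component of rank one has a single nonzero entry $\gamma$. On the zero set of $\gamma$ the total rank of $\delta$ is at most two, so $\delta$ is exact nowhere on this set. This is the final contradiction.
\end{proof}

\section{Nonrealizable complexes}\label{sec:nonrealizable}

We begin with an arbitrary finite group $\Gamma$ of $p$-rank $a\ge1$. Let $\zeta=(\zeta_1,\ldots,\zeta_a)$ be a homogeneous system of parameters of $H^*(\Gamma)$ with $2\le|\zeta_j|\le n$. Put $P=P(\zeta)$, and let $P_*$ be its dual.

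\begin{theorem}\label{thm:splitting}
Let $X$ be a $\Gamma$-space and $\iota\colon P_*\to C_*(X)$ a morphism whose cone has homology only in degrees greater than $n$. Then $\iota$ is a split monomorphism.
\end{theorem}
\begin{proof}
Let $\pi\colon A=C^*(X)\to P$ be the dual of $\iota$. Its fibre has cohomology only in degrees greater than $n$. So $\pi$ is injective on $H^j(\Gamma;-)$ for $j\le n$. Since $H^0(\Gamma;P)$ is spanned by $1$, the unit of $A$ maps to a nonzero multiple of $1$. The classes $\zeta_j$ annihilate $1$, and injectivity gives $\zeta_j\in\Ind(X)$. By Lemma~\ref{lem:unit}(2), there is a morphism $u\colon P\to A$ which takes $1$ to the unit.

Choose an elementary abelian subgroup $G\subset\Gamma$ of rank $a$. By the Evens--Venkov theorem, $H^*(G)$ is finite over $H^*(\Gamma)$, so $\zeta$ restricts to a system of parameters. By Lemma~\ref{lem:koszulss}, the class $1$ generates $H^*(G;P)$. Hence $\pi u$ acts on this module as a nonzero scalar, and $\pi u$ is an isomorphism by (F2). Dualizing $u$ gives a morphism $C_*(X)\to P_*$ whose composite with $\iota$ is an isomorphism.
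\end{proof}

\begin{corollary}\label{cor:cones}
If $r\ge n$ and $w\colon\Sigma^rP_*\to P_*$ is nonzero, then the cone of $w$ is not quasi-isomorphic to the chain complex of a $\Gamma$-space.
\end{corollary}
\begin{proof}
The map from $P_*$ to the cone has cofibre $\Sigma^{r+1}P_*$, and its composite with $w$ is zero. If it is a split monomorphism, then $w=0$.
\end{proof}

In the examples of \cite{carlson}, all parameters have the same even degree $n$, and $w$ is a map of degree $2(n-1)\ge n$ which is nonzero on homology. So Corollary~\ref{cor:cones} applies to all of them. For $\Gamma=G$ and $\zeta_j=t_j$, we have $P_*\cong K$ by \eqref{eq:spheres}, and the corollary covers every $\FF G$-linear map $\Sigma^rK\to K$ with $r\ge2$.

We return to $G$ and to semifree dg $K$-modules. The following lemma is a standard change of rings.

\begin{lemma}\label{lem:basechange}
Restriction along $\FF G\to K$ identifies $\Ext_K^*(\FF,\FF)$ with $S\subset R$. For every semifree dg $K$-module $M$ with finitely many generators, the natural map
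\[R\otimes_S\Ext^*_K(M,\FF)\longrightarrow\Ext^*_{\FF G}(M,\FF)\]
is an isomorphism of $R$-modules.
\end{lemma}
\begin{proof}
Adjoin divided power variables to $K$ to kill the cycles $w_i$. By \cite{tate}, the result is a resolution of $\FF$. It is minimal both over $K$ and over $\FF G$, so the restriction map is injective. Its source $\Ext^*_K(\FF,\FF)\cong\Ext^*_\Lambda(\FF,\FF)$ is a polynomial ring on $a$ classes of degree two. These classes vanish in $\Ext^*_{\FF G}(K,\FF)=H^*(T/G)\cong R/(t_1,\ldots,t_a)$, because $\Ext^2_K(K,\FF)=0$. So they span $S^2$.

The displayed map is therefore an isomorphism for $M=K$. As $R$ is flat over $S$, the general case follows by induction on the number of generators.
\end{proof}

For the rest of this section, let $M$ be as in Theorem~\ref{thmA} and put $H=\Ext_K^*(M,\FF)$. This is a finite dimensional graded $S$-module in nonnegative degrees, with $H^0\cong\FF$. Define
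\[e(M)=\dim(S^2\cdot H^0).\]
This number is at most the number of generators of degree two.

If $X$ realizes $M$, then $H^*_G(X)\cong R\otimes_SH$ by Lemma~\ref{lem:basechange}. The subspace $\Ind(X)\cap S^2$ is defined over $\FF_p$ and has codimension $e=e(M)$ in $S^2$. After a change of basis of $G$, we may therefore assume that
\begin{equation}\label{eq:adapted}
t_{e+1},\ldots,t_a\in\Ind(X).
\end{equation}

\begin{theorem}\label{thm:classification}
If $M$ is realizable and $e(M)\le1$, then $M$ is quasi-isomorphic to a complex of the form \eqref{eq:normalform}. If $e(M)=0$, then $n_0=1$.
\end{theorem}
\begin{proof}
Let $X$ realize $M$, with \eqref{eq:adapted}. The classes $t_2,\ldots,t_a$ vanish in the ring $H^*_G(X)$, so they act trivially on its $S$-submodule $H$. Thus $H$ is a direct sum of cyclic graded modules over $\FF[t_1]$. Let $y_0,\ldots,y_m$ be their generators, where $y_j$ has degree $d_j$ and annihilator $(t_1^{n_j})$. Exactly one generator has degree zero, and we may take $y_0=1$. Then $t_1^{n_0}$ vanishes in $H^*_G(X)$, which gives $n_j\le n_0$ for all $j$. If $e(M)=0$, then $n_0=1$. By Lemma~\ref{lem:basechange},
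\[H^*_G(X)\cong\bigoplus_{j=0}^m R/(t_1^{n_j},t_2,\ldots,t_a)\cdot y_j.\]

Lemma~\ref{lem:unit}(2) provides a morphism
\[\bigoplus_{j=0}^mP(t_1^{n_j},t_2,\ldots,t_a)[-d_j]\longrightarrow C^*(X)\]
which takes the class $1$ of the $j$th summand to $y_j$. It induces an isomorphism on $H^*(G;-)$ by Lemma~\ref{lem:koszulss}, so it is an isomorphism by (F2). Now use \eqref{eq:spheres} and dualize.
\end{proof}

\begin{theorem}\label{thm:threegenerators}
If $M$ is realizable and $e(M)\le3$, then $\dim H_*(M)\ge2^a$.
\end{theorem}
\begin{proof}
Let $X$ realize $M$, with \eqref{eq:adapted}. Put $G'=\langle g_1,\ldots,g_e\rangle$ and $G''=\langle g_{e+1},\ldots,g_a\rangle$. The classes $t_{e+1},\ldots,t_a$ restrict to a system of parameters for $G''$ which lies in the index of the restricted action. It has $\kappa=2^{a-e}$ by Lemma~\ref{lem:fewgenerators}. Theorem~\ref{thm:inequality}, applied to $G''$, gives
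\[\dim H_*(M)\ge\dim H^*_{G''}(X)=\dim H_*(M\otimes_{\FF G''}\FF).\]

Since $\Lambda\to K$ is a quasi-isomorphism, we may assume that $M=K\otimes_\Lambda L$ for a semifree dg $\Lambda$-module $L$ with finitely many generators. Let $K'$ be the Koszul algebra of $\FF G'$. The dg algebra $K\otimes_{\FF G''}\FF$ is the tensor product of $K'$ and an exterior algebra on $z_{e+1},\ldots,z_a$ with zero differential. The cycles $w_{e+1},\ldots,w_a$ map to zero in it. Hence $M\otimes_{\FF G''}\FF$ is a direct sum of $2^{a-e}$ shifts of $M'=K'\otimes_\Lambda L$.

The complex $M'$ is finite and free over $\FF G'$, and it is not acyclic because $H^0_{G''}(X)\ne0$. As $e\le3$, we have $\dim H_*(M')\ge2^e$. This follows from Theorem~\ref{thm:smallrank} for odd $p$, and from the bound for chain complexes in \cite{vandebogert} for $p=2$. Thus $\dim H_*(M)\ge2^{a-e}\cdot2^e$.
\end{proof}

\section{Realizable complexes}\label{sec:realizable}

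We first complete the proof of Theorem~\ref{thmA}.

\begin{proposition}\label{prop:realizesums}
Every complex of the form \eqref{eq:normalform} is realized by a finite, free $G$-CW complex.
\end{proposition}
\begin{proof}
For $1\le j\le m$, glue $S^{2n_j-1}\times S^{d_j}$ to $S^{2n_0-1}$ along the linear inclusion $S^{2n_j-1}\times\{*\}\subset S^{2n_0-1}$. Let $\ZZ/p$ act trivially on $S^{d_j}$. The result $Y$ is a finite, free $\ZZ/p$-CW complex. It retracts equivariantly onto $S^{2n_0-1}$, and the quotient by this sphere is $\bigvee_{j\geq1} S^{2n_j-1}_+\wedge S^{d_j}$. Hence $Y\times T^{a-1}$ has the required chain complex.
\end{proof}

From now on let $\FF=\FF_p$.

\begin{theorem}\label{thm:suspension}
For every cycle $w\in K_r$ there is a finite based $G$-CW complex $Z$, free away from the base point, whose reduced cellular chain complex is homotopy equivalent to $\Sigma\Cone(w)$.
\end{theorem}
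\begin{proof}
The class of $w$ lifts to $H_r(T;\ZZ)$. The space $S^1\wedge T_+$ is homotopy equivalent to a wedge of spheres, so its Hurewicz map is onto the reduced homology. Choose a based cellular map $\alpha\colon S^{r+1}\to S^1\wedge T_+$ which represents the suspension of $[w]$. The composite
\[S^{r+1}\wedge T_+\xrightarrow{\ \alpha\wedge\id\ }S^1\wedge T_+\wedge T_+\longrightarrow S^1\wedge T_+,\]
whose second map is the multiplication of $T$, is cellular and $G$-equivariant. On reduced chains it is the suspension of multiplication by a cycle homologous to $w$. Let $Z$ be its mapping cone.
\end{proof}

The fixed point can be replaced by a highly connected free complex.

\begin{proposition}\label{prop:replace}
Let $Z$ be a finite based $G$-CW complex which is free away from the base point. Let $X_0$ be a $k$-connected, finite, free $G$-CW complex, where $k\ge\dim Z$. Then there is a finite, free $G$-CW complex $X\supset X_0$ which retracts equivariantly onto $X_0$, with $X/X_0\simeq_GZ$.
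\end{proposition}
\begin{proof}
We use induction on the number of free cells. Suppose that $Z$ arises from $Z'$ by attaching $G\times D^j$, and that $X'$ has been constructed for $Z'$. The map $X'\to X'/X_0\simeq_G Z'$ is $(k+1)$-connected. So the attaching map $S^{j-1}\to Z'$ lifts to $X'$ up to homotopy. Attach $G\times D^j$ along a cellular lift to obtain $X$. The retraction extends because $X_0$ is $(j-1)$-connected.
\end{proof}

\begin{corollary}\label{cor:pairs}
For odd $p$ there is a pair $X_0\subset X$ of finite, free $G$-CW complexes with $\dim H_*(X,X_0)=2^a(63/64)^{\lfloor a/8\rfloor}$.
\end{corollary}
\begin{proof}
For a group of rank $8$ and $w=w_1w_2+w_3w_4+w_5w_6+w_7w_8$, Iyengar and Walker \cite{iyengarwalker} show that $\dim H_*(\Cone(w))=252$. Let $Z$ be the corresponding space of Theorem~\ref{thm:suspension}. Write $a=8q+j$ with $0\le j<8$. The group $G$ acts on $Z^{\wedge q}\wedge T^j_+$ freely away from the base point, and the reduced homology has dimension $252^q\,2^j$. Apply Proposition~\ref{prop:replace} to this space, with $X_0$ a product of $a$ spheres of large odd dimension.
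\end{proof}

\begin{remark}
Let $w$ represent a nonzero class of degree at least two. By Theorem~\ref{thm:suspension} and Proposition~\ref{prop:replace}, the complex $C_*((S^{2n-1})^a)\oplus\Sigma\Cone(w)$ is realizable for large $n$. For $n=1$ it is not. Indeed, $K\oplus\Sigma\Cone(w)$ has no generator of degree two, so by Theorem~\ref{thm:classification} and Lemma~\ref{lem:basechange} it would be a sum of three shifts of $K$, and its homology is too small for that.
\end{remark}

If all $t_i$ lie in $\Ind(X)$, Theorem~\ref{thm:inequality} gives $\dim H^*(X)\ge\dim H^*_G(X)$. For semifree $K$-modules the right side is at least $2^a$, but for general spaces it can be smaller. This suggests the following special case of Carlsson's conjecture, which our methods leave open.

\begin{question}
Let $p$ be odd and let $X$ be a nonempty, finite, free $G$-CW complex such that the classes $t_1,\ldots,t_a$ vanish in $H^2(X/G)$. Is $\dim H^*(X)\ge2^a$?
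\end{question}

\end{document}
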